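\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\medbreak\noindent{\it #1.}\rm}{\hfill$\square$\medbreak}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\dist}{\operatorname{dist}}

\title{Capacities of slices, higher Lelong numbers, and integrability index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rashkovskii's inequality $\lambda_u\le k^{-1}L_k(u)^{1/k}$ between the integrability index and the $k$-th Lelong number of a plurisubharmonic function that is locally bounded off an analytic set of codimension at least $k$. The case $k=n$, due to Demailly, is not assumed. The proof consists of $k$ integrations by parts, Jensen's inequality, and an average over $k$-planes. It needs no $L^2$ theory, no commutative algebra, and no Cegrell classes. The same argument gives the Demailly--Pham inequality for isolated singularities.
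\end{abstract}

\section{Introduction and results}

Let $u$ be a plurisubharmonic ({\it psh}) function near $0\in\C^n$. One way to measure its singularity is by the {\it integrability index}
$$\lambda_u=\inf\{\lambda>0:\ e^{-2u/\lambda}\ \text{is integrable near }0\},$$
the reciprocal of the log canonical threshold.

Another way is by Monge--Amp\`ere masses. Put $dd^c=\frac i\pi\partial\bar\partial$ and $\beta=\frac12dd^c|z|^2$. Suppose that $u$ is locally bounded outside an analytic set of codimension at least $k$. Then the closed positive current $(dd^cu)^k$ is defined, and it is the weak limit of $(dd^cv)^k$ as smooth psh functions $v$ decrease to $u$ \cite[Ch.~III, \S4]{Dbook}. Its density
$$L_k(u)=\lim_{r\to0}\,r^{-2(n-k)}\int_{|z|\le r}(dd^cu)^k\wedge\beta^{n-k}$$
is the {\it $k$-th Lelong number} of $u$. Our subject is the following result of Rashkovskii \cite[Thm.~4.1]{R}.

\begin{theorem}\label{main}
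Let $1\le k\le n$, and let $u$ be psh near $0\in\C^n$ and locally bounded outside an analytic set $Z$ of codimension at least $k$. Then
$$\lambda_u\le k^{-1}L_k(u)^{1/k}.$$
\end{theorem}

The case $k=1$ is Skoda's theorem \cite{Sk}. Demailly \cite{D} derived the case $k=n$ from an inequality for ideals due to de Fernex, Ein and Musta\c t\u a \cite{dFEM}. A pluripotential proof of that case was then found by \AA hag, Cegrell, Ko\l odziej, Pham and Zeriahi \cite{ACKPZ}; it rests on a formula for the energies of slices of functions in Cegrell's class $\mathcal F$. Their estimates were sharpened in \cite{BB}, and recently in \cite{DWWZ} through a study of the mean field equation.

In \cite{R}, the general case is reduced to Demailly's by restricting $u$ to a generic $k$-plane. This requires knowing that the restriction preserves $L_k$, which comes from Siu's slicing theorem \cite{Siu}, and that it does not decrease the integrability index, which comes from the Ohsawa--Takegoshi extension theorem \cite[Prop.~2.2]{DK}. This reduction combined with \cite{ACKPZ} is the simplest earlier proof of Theorem~\ref{main} that we know.

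\medskip

None of these results is assumed below. Besides the definition of $(dd^cu)^k$, we use only Crofton's formula for smooth forms and the basic Bedford--Taylor theory for {\it continuous} psh functions.

In Section~2 we estimate the volume of a finite union of polydisks by the capacities of its slices. The idea of dominating such capacities by a potential in one variable belongs to \cite{ACKPZ}. Indeed, our Lemma~\ref{slice} follows from Lemma~2.2 and Theorem~3.1 there, and Corollary~\ref{vol} is a rough form of their Theorem~A. The simplification is that the lemma has a direct proof of a few lines, in which energies of slices never appear, and that the induction on dimension becomes a telescoping product.

In Section~3 we prove Theorem~\ref{main}. In place of the theorems of Siu and Ohsawa--Takegoshi we use the following observation: through {\it every} point near $0$, a fixed positive proportion of the $k$-planes carry Monge--Amp\`ere mass less than $L_k(u)+\varepsilon$. Fubini's theorem does the rest. Crofton's formula also underlies \cite{Siu}, and integration over lines is a classical way to bound $\int e^{-u}$, see \cite[\S4.4]{H}, but we are not aware of an earlier use of this argument.

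Section~4 is not needed for Theorem~\ref{main}. It shows that replacing planes by flags gives the stronger inequality of Demailly and Pham \cite{DP} for isolated singularities. Their proof uses Bergman approximation and degeneration to monomial ideals; for $n=2$, a proof based on $L^2$ extension is given in \cite{P}. The other results of \cite{R}, on indicators and on cases of equality, are not considered here.

\section{Extremal functions and their capacities}

Let $\D$ be the unit disk, and let $V$ denote Lebesgue measure in the relevant dimension. We call a set $K\subset\D^k$ {\it simple} if it is a nonempty finite union of closed polydisks with positive radii. Every nonempty open subset of $\D^k$ is an increasing union of simple sets.

Recall that wedge products of currents $dd^c\varphi$, with $\varphi$ continuous and psh, are positive and closed, and are weakly continuous under locally uniform convergence of the potentials. We need two more textbook facts; see \cite{BT} or \cite[Ch.~3 and \S\S4.5--4.6]{Kl}.

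\begin{itemize}
\item[(i)] For a simple set $K$, the relative extremal function
$$h_K=\sup\{\varphi\in\PSH(\D^k):\ \varphi\le0,\ \varphi\le-1\text{ on }K\}$$
is continuous and psh, equals $-1$ on $K$, and tends to $0$ at $\partial\D^k$. The measure $(dd^ch_K)^k$ is carried by $K$. Its total mass $C(K)$, the {\it capacity} of $K$, is positive and finite.

\item[(ii)] ({\it Comparison principle.}) If $v,\varphi$ are psh in a ball $D\subset\C^k$ and continuous on $\overline D$, and $v\ge\varphi$ on $\partial D$, then
$\int_{\{v<\varphi\}}(dd^c\varphi)^k\le\int_{\{v<\varphi\}}(dd^cv)^k$.
\end{itemize}

\subsection{Capacities of slices}

We begin with a standard integration by parts, cf.\ \cite{Ce}.

\begin{lemma}\label{parts}
Let $h=h_K$ for a simple set $K\subset\D^k$, and let $\psi\le0$ be continuous and psh in $\D^k$. If $T$ is a product of $k-1$ currents $dd^c\varphi_j$ with continuous psh $\varphi_j$, then
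$$\int_{\D^k}(-h)\,dd^c\psi\wedge T\le\int_{\D^k}(-\psi)\,dd^ch\wedge T.$$
\end{lemma}

\begin{proof}
The function $f=\max\{h,-\varepsilon\}-h$ has compact support, so mollifying it gives $\int f\,dd^c\psi\wedge T=\int\psi\,dd^cf\wedge T$. Since $dd^cf\wedge T\ge-dd^ch\wedge T$ and $\psi\le0$, this is at most $\int(-\psi)\,dd^ch\wedge T$. Finally, $f$ increases to $-h$ as $\varepsilon\downarrow0$.
\end{proof}

Write $z=(z',z_k)$. The slice $K_w=\{z':(z',w)\in K\}$ of a simple set is simple or empty. When $k=1$, a nonempty slice is a point, and we give it capacity $1$.

\begin{lemma}\label{slice}
Let $K\subset\D^k$ be simple. For all $w$ with $K_w\ne\emptyset$, except those on finitely many circles,
$$C(K_w)\le\int_{\D^k}\log\frac2{|z_k-w|}\,(dd^ch_K)^k.$$
\end{lemma}

\begin{proof}
If $w$ avoids finitely many circles, there is $r\in(0,1)$ such that $K_\zeta=K_w$ for $|\zeta-w|\le r$. Consider three nonpositive continuous psh functions on $\D^k$:
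$$h=h_K,\qquad \eta(z)=h_{K_w}(z'),\qquad \psi(z)=\log\frac{\max\{|z_k-w|,r\}}2$$
(for $k=1$, the function $\eta$ is not needed). For $|\zeta-w|=r$, the function $h(\cdot,\zeta)$ competes in the definition of $h_{K_w}$. Hence $-\eta\le-h$ on the support of $dd^c\psi$. Set
$$I_p=\int_{\D^k}(-h)\,(dd^c\eta)^{k-1-p}\wedge(dd^ch)^p\wedge dd^c\psi,\qquad 0\le p\le k-1.$$

The measure $(dd^c\eta)^{k-1}\wedge dd^c\psi$ is the product of a measure of mass $C(K_w)$ on $K_w$ and the normalized arc length on $|z_k-w|=r$. It is carried by $K$, so $I_0=C(K_w)$. For $p<k-1$, Lemma~\ref{parts} applied to $\eta$ gives
$$I_p\le\int_{\D^k}(-\eta)\,(dd^c\eta)^{k-2-p}\wedge(dd^ch)^{p+1}\wedge dd^c\psi\le I_{p+1}.$$
Applied to $\psi$, it gives $I_{k-1}\le\int(-\psi)(dd^ch)^k$. Since $-\psi\le\log(2/|z_k-w|)$, the lemma follows.
\end{proof}

\subsection{Volume estimates}

From now on, $0<a<1$ and
$$A=\int_{\{t\in\C:\,|t|<2\}}(2/|t|)^{2a}\,dV(t)=\frac{4\pi}{1-a}.$$
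For a point $z$ of a simple set $K\subset\D^k$, let $C_j(z)$ be the capacity of the $j$-dimensional slice through $z$, that is, of $\{\xi\in\D^j:(\xi,z_{j+1},\ldots,z_k)\in K\}$. Thus $C_0=1$ and $C_k=C(K)$. Each $C_j$ is a Borel function with finitely many values, all positive.

\begin{proposition}\label{chain}
For every simple set $K\subset\D^k$,
$$\int_K\exp\Big(2a\sum_{j=1}^k\frac{C_{j-1}}{C_j}\Big)\,dV\le A^k.$$
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. On the slice $z_k=w$, the functions $C_0,\ldots,C_{k-1}$ are those of the set $K_w$, and the last ratio is the constant $C(K_w)/C(K)$. So the integral is at most
$$A^{k-1}\int_{\{w:\,K_w\ne\emptyset\}}e^{2aC(K_w)/C(K)}\,dV(w).$$
By Lemma~\ref{slice} and Jensen's inequality for the probability measure $\mu=(dd^ch_K)^k/C(K)$, for almost all these $w$ we have
$$e^{2aC(K_w)/C(K)}\le\int\big(2/|z_k-w|\big)^{2a}\,d\mu(z).$$
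The integral of the right-hand side over $w\in\D$ is at most $A$.
\end{proof}

This use of Jensen's inequality is classical for potentials in the plane; see, e.g., \cite{BM}.

\begin{corollary}\label{vol}
Let $D\subset\D^k$ be a ball and $s>0$. Let $v$ be smooth and psh near $\overline D$, with $v\ge0$ on $\partial D$ and $\int_D(dd^cv)^k<M$. Then
$$V\big(D\cap\{v<-s\}\big)\le A^k\exp\big(-2aks\,M^{-1/k}\big).$$
\end{corollary}

\begin{proof}
It is enough to estimate the volume of a simple set $K\subset D\cap\{v<-s\}$. We have $K\subset\{v<sh_K\}$, and $v\ge sh_K$ on $\partial D$, so (i) and (ii) give
\begin{equation}\label{cap}
s^kC(K)\le\int_D(dd^cv)^k.
\end{equation}
The product of the ratios $C_{j-1}/C_j$ is $1/C(K)$. By the inequality of arithmetic and geometric means, their sum is at least $kC(K)^{-1/k}\ge ksM^{-1/k}$. Now apply Proposition~\ref{chain}.
\end{proof}

\section{Integrability index and $L_k$}

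Let $G$ be the Grassmannian of $k$-dimensional linear subspaces of $\C^n$, with its unitarily invariant probability measure $\sigma$. Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and $B=B(0,1)$. For $v$ smooth and psh near $\overline{B(x,r)}$,
\begin{equation}\label{crofton}
\int_G\Big(\int_{(x+S)\cap B(x,r)}(dd^cv)^k\Big)\,d\sigma(S)=r^{-2(n-k)}\int_{B(x,r)}(dd^cv)^k\wedge\beta^{n-k}.
\end{equation}
Indeed, both sides equal $\int_{B(x,r)}(dd^cv)^k\wedge(dd^c\log|z-x|)^{n-k}$, by Crofton's formula and by Stokes' theorem respectively \cite[Ch.~III, \S\S5, 7]{Dbook}.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $M>M_0>L_k(u)$.

\medskip
{\it Step 1: normalization.} The Hausdorff measure $\mathcal H^{2(n-k)}$ is $\sigma$-finite on $Z$, so all but countably many spheres centered at $0$ meet $Z$ in an $\mathcal H^{2(n-k)}$-null set. After a dilation, we may therefore assume that $u$ and $Z$ are defined near $\overline B$, that $Y=Z\cap\partial B$ is such a null set, and that for all small $\delta>0$
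\begin{equation}\label{mass}
\int_{|z|\le1+2\delta}(dd^cu)^k\wedge\beta^{n-k}<M_0.
\end{equation}

The pairs $(y,S)$ with $y\in S\cap\partial B$ form a smooth bundle over $\partial B$, with fibers of real dimension $\dim_{\mathbb R}G-2(n-k)$. Its part over $Y$ thus projects to a null set in $G$; that is, almost every $S$ misses the compact set $Y$. So the measure of
$$G_\delta=\{S\in G:\ \dist(S,Y)>2\delta\}$$
tends to $1$ as $\delta\to0$. (The distance to the empty set is $+\infty$.) Fix $\delta\in(0,1)$ such that (\ref{mass}) holds and
$$\theta:=\sigma(G_\delta)-M_0/M>0.$$
The compact set $\{z\in\partial B:\dist(z,Y)\ge\delta\}$ misses $Z$, so after adding a constant we have $u\ge0$ on it.

Let $v=u*\rho_\varepsilon\ge u$ be the usual smooth regularization. For all small $\varepsilon$, weak convergence shows that (\ref{mass}) holds for $v$ as well. Moreover,
\begin{equation}\label{bdry}
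v\ge0\ \text{ on }(x+S)\cap\partial B\qquad\text{whenever }|x|<\delta,\ S\in G_\delta.
\end{equation}

\medskip
{\it Step 2: many planes have small mass.} For $|x|<\delta$ and $S\in G$, consider the continuous function
$$m(x,S)=\int_{(x+S)\cap B}(dd^cv)^k.$$
Since $B\subset B(x,1+\delta)\subset B(0,1+2\delta)$, relations (\ref{crofton}) and (\ref{mass}) give $\int_Gm(x,S)\,d\sigma\le M_0$. By Markov's inequality,
\begin{equation}\label{many}
\sigma\{S\in G_\delta:\ m(x,S)<M\}\ge\theta\qquad\text{for every }|x|<\delta.
\end{equation}

\medskip
{\it Step 3: Fubini's theorem.} For $s>0$ and $S\in G_\delta$, put
$$E=\{x:\ |x|<\delta,\ v(x)<-s\},\qquad E_S=\{x\in E:\ m(x,S)<M\}.$$
Let $P$ be a translate of $S$ that meets $E_S$. Then $P\cap B$ is a $k$-dimensional ball of radius at most $1$, on which $(dd^cv)^k$ has mass less than $M$. By (\ref{bdry}), Corollary~\ref{vol} applies to this ball. Integrating over the translates, we get
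$$V(E_S)\le\pi^{n-k}A^k\exp\big(-2aks\,M^{-1/k}\big).$$
Together with (\ref{many}), this yields
$$\theta\,V(E)\le\int_{G_\delta}V(E_S)\,d\sigma(S)\le\pi^{n-k}A^k\exp\big(-2aks\,M^{-1/k}\big).$$

The constants do not depend on $\varepsilon$ or $s$. As $\varepsilon\downarrow0$, the sets $E$ increase to $B(0,\delta)\cap\{u<-s\}$, which therefore obeys the same bound. Hence $e^{-2u/\lambda}$ is integrable on $B(0,\delta)$ whenever $\lambda>M^{1/k}/(ak)$. It remains to let $a\uparrow1$ and $M\downarrow L_k(u)$.
\end{proof}

\section{Flags and the Demailly--Pham inequality}

So far, only the product of the ratios in Proposition~\ref{chain} has been used. Keeping the ratios themselves gives more.

\begin{theorem}\label{flags}
Let $u$ be as in Theorem~\ref{main}. If $b_1\ge\ldots\ge b_k>0$ satisfy $b_1\cdots b_j\,L_j(u)\le1$ for $1\le j\le k$, then $\lambda_u\le(b_1+\ldots+b_k)^{-1}$.
\end{theorem}

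\begin{proof}
Put $b=\sum b_j$, $q_j=b_1\cdots b_j$ and $d_j=b_j-b_{j+1}\ge0$, where $q_0=1$ and $b_{k+1}=0$. Then $\sum d_j=b_1$. For $t_0=1$ and $t_1,\ldots,t_k>0$, two applications of $y\ge1+\log y$ give
\begin{equation}\label{abel}
\begin{split}
\sum_{j=1}^k\frac{t_{j-1}}{t_j}=\sum_{j=1}^kb_j\frac{q_{j-1}t_{j-1}}{q_jt_j}
&\ge b-\sum_{j=1}^kd_j\log(q_jt_j)\\
&\ge b+b_1-\sum_{j=1}^kd_jq_jt_j.
\end{split}
\end{equation}

Fix $M>M_0>b_1$. Since $\sum d_jq_jL_j(u)\le b_1$, we can carry out Step~1 with the measure $\sum d_jq_j(dd^cu)^j\wedge\beta^{n-j}$ in (\ref{mass}). In Step~2 we average over flags $F=(S_1\subset\ldots\subset S_k)$, $\dim S_j=j$, with respect to their invariant probability measure, and use
$$m(x,F)=\sum_{j=1}^kd_jq_j\int_{(x+S_j)\cap B}(dd^cv)^j.$$
By (\ref{crofton}) in each dimension $j$, the mean of $m(x,\cdot)$ is at most $M_0$. So for every $|x|<\delta$, the flags with $S_k\in G_\delta$ and $m(x,F)<M$ have measure at least $\theta$.

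Fix a flag with $S_k\in G_\delta$, and let $E_F$ be the open set $\{x\in E:m(x,F)<M\}$. On a translate $P$ of $S_k$ meeting $E_F$, take orthonormal coordinates with origin at the center of $P\cap B$, such that the first $j$ coordinate directions span $S_j$ for each $j$. Let $K\subset P\cap E_F$ be simple, and for $x\in K$ put $t_j=s^jC_j(x)$. By (\ref{bdry}), inequality (\ref{cap}) applies in each ball $(x+S_j)\cap B$, so $\sum d_jq_jt_j\le m(x,F)<M$. Now (\ref{abel}) gives
$$\sum_{j=1}^k\frac{C_{j-1}(x)}{C_j(x)}=s\sum_{j=1}^k\frac{t_{j-1}}{t_j}\ge s(b+b_1-M).$$
By Proposition~\ref{chain}, $V(P\cap E_F)\le A^ke^{-2as(b+b_1-M)}$. Integrating over $P$ and $F$ as in Step~3, we obtain $\lambda_u^{-1}\ge a(b+b_1-M)$. Finally, let $a\uparrow1$ and $M\downarrow b_1$.
\end{proof}

{\it Remark.} Let $u$ be locally bounded outside $0$, with $L_1(u)>0$, and put $L_0(u)=1$. By \cite[Lemma~2.1]{DP}, a consequence of the Cauchy--Schwarz inequality, $L_j(u)^2\le L_{j-1}(u)L_{j+1}(u)$ for $1\le j<n$. So the numbers $b_j=L_{j-1}(u)/L_j(u)$ are admissible in Theorem~\ref{flags}, and we recover the Demailly--Pham inequality for such functions:
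$$\frac1{\lambda_u}\ge\sum_{j=1}^n\frac{L_{j-1}(u)}{L_j(u)}.$$

\end{document}
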